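\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\HN}{\mathrm{HN}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

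\title[Subbundles on the Fargues-Fontaine curve]{A short proof of the classification of subbundles on the Fargues-Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hong's theorem, which decides from Harder-Narasimhan polygons whether one vector bundle on the Fargues-Fontaine curve embeds into another. After an unramified extension of the coefficient field, both bundles split into line bundles and the embedding can be taken diagonal. Since the coefficient field is infinite, the nonvanishing of one determinant then gives an embedding on the original curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}$ $

Let $E$ be a finite extension of $\Q_p$ and $F$ an algebraically closed perfectoid field of characteristic $p$. Fargues and Fontaine \cite{FF} attach to these data a Dedekind scheme $X$ over $E$, the \emph{Fargues-Fontaine curve}, whose vector bundles encode much of $p$-adic Hodge theory. They prove that every vector bundle $\Vcal$ on $X$ is a direct sum of stable bundles, and that each $\lambda \in \Q$ is the slope of exactly one stable bundle $\Ocal(\lambda)$. An equivalent result, in the language of $\varphi$-modules, was obtained earlier by Kedlaya \cite{Ked}. In particular, one can recover $\Vcal$ from its Harder-Narasimhan (HN) polygon $\HN(\Vcal)$.

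It should therefore be possible to tell from two polygons whether one bundle is a subbundle of the other. Here, as in \cite{HongSub}, a \emph{subbundle} is a locally free subsheaf, so the quotient may have torsion. Hong \cite{HongSub} found the criterion, building on his classification of quotient bundles \cite{HongQuot} and on the methods of Birkbeck, Feng, Hansen, Hong, Li, Wang and Ye \cite{BFH}. His proof, the only one that we know of, regards the space of bundle maps as a diamond and stratifies it by the isomorphism class of the image. He shows that the strata of noninjective maps have smaller dimension than the whole space. This rests on an inequality for triples of polygons, which he establishes through several reductions and an inductive degeneration process.

The aim of this paper is to derive the criterion from the classification of vector bundles by linear algebra.

\subsection{Overview of the result}$ $

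Given $\mu \in \Q$, we write $\Vcal^{\geq \mu}$ for the sum of those stable summands of $\Vcal$ which have slope at least $\mu$.

\begin{theorem}[Hong {\cite[Theorem 3.1.1]{HongSub}}]\label{main intro}
For vector bundles $\Ecal$ and $\Fcal$ on $X$, each of the following conditions is equivalent to the existence of an injective map $\Ecal \to \Fcal$:
\begin{enumerate}[label=(\roman*)]
\item The inequality $\rk(\Ecal^{\geq \mu}) \leq \rk(\Fcal^{\geq \mu})$ holds for all $\mu \in \Q$.
\smallskip
\item\label{slopes intro} We have $\rk(\Ecal) \leq \rk(\Fcal)$, and over each unit interval $[i-1,i]$ with $1 \leq i \leq \rk(\Ecal)$ the slope of $\HN(\Ecal)$ is at most that of $\HN(\Fcal)$.
\end{enumerate}
\end{theorem}

The substance of the theorem is that \ref{slopes intro} produces an injective map. When all slopes are integers this is clear, because both bundles are sums of line bundles and a diagonal map will do. In general the stable summands cannot be matched. For instance, $\Ecal = \Ocal(1/3)^{\oplus 2}$ and $\Fcal = \Ocal(1/2)^{\oplus 3}$ satisfy \ref{slopes intro}, but the stable summands of $\Ecal$ have rank $3$ while those of $\Fcal$ have rank $2$.

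We therefore extend scalars to the unramified extension $E_h$ of $E$ of degree $h$, which multiplies all slopes by $h$. For suitable $h$ the slopes become integers, and we get a diagonal injective map $g$. (In the example, $h = 6$ turns the two bundles into $\Ocal(2)^{\oplus 6}$ and $\Ocal(3)^{\oplus 6}$.) In terms of a basis $e_1, \dots, e_h$ of $E_h$ over $E$, we can write
\[ g = e_1 f_1 + \cdots + e_h f_h \qquad \text{with } f_j \in \Hom(\Ecal, \Fcal). \]
Some maximal minor of $T_1 f_1 + \cdots + T_h f_h$ is then a nonzero polynomial in the $T_j$. It cannot vanish at every point with coordinates in the infinite field $E$, so some $E$-linear combination of the $f_j$ is injective.

Both ingredients have a history. Unramified covers are a basic tool of \cite{FF}, and Hong \cite[\S3]{HongExt} pulls back exact sequences along them to obtain necessary conditions on extensions. Their effect on polygons is the vertical stretching that is applied to the numerical inequality in \cite[\S3.3]{HongSub}. The case of integer slopes is the same as for the projective line, where linear algebra is known to settle such questions (compare the introduction of \cite{HongQuot}). The determinant argument is the classical proof of the Noether-Deuring theorem over an infinite field (see \cite[\S29]{CR}), with injections in place of isomorphisms. Our contribution is the observation that this argument carries the existence of an embedding from the cover back to $X$. No moduli spaces or dimension estimates are then needed, and we use no result of \cite{BFH}, \cite{HongQuot} or \cite{HongSub}.

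\section{Vector bundles on the Fargues-Fontaine curve}

This section fixes notation and states the facts that we take from \cite{FF}.

\subsection{The curve and its unramified covers}$ $

Let $\pi$ be a uniformizer of $E$, let $\F_q$ be the residue field of $E$, and let $\varpi$ be a pseudouniformizer of $F$. We regard $F$ as an extension of $\overline{\F}_q$. Denote by $B$ the ring of functions on the locus $\pi[\varpi] \neq 0$ in $\Spa\big(W(F^\circ) \otimes_{W(\F_q)} E^\circ\big)$, and by $\varphi$ its $q$-Frobenius automorphism.

\begin{defn}
The \emph{Fargues-Fontaine curve} of the pair $(E,F)$ is the $E$-scheme
\[ X = X_{E,F} := \Proj \Big( \bigoplus_{d \geq 0} B^{\varphi = \pi^d} \Big). \]
We write $\Ocal(d)$, for $d \in \Z$, for its twisting sheaves. For $h \geq 1$, we let $E_h$ be the unramified extension of $E$ of degree $h$ and put $X_h := X_{E_h, F}$.
\end{defn}

\begin{prop}[{\cite[Th\'eor\`eme 6.5.2, \S8.2.1 and Proposition 8.2.3]{FF}}]\label{curve}
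The curve $X$ has the following properties:
\begin{enumerate}[label=(\arabic*)]
\item\label{integral} It is integral, Noetherian and regular of dimension $1$, and $d \mapsto \Ocal(d)$ is an isomorphism $\Z \simeq \Pic(X)$.
\smallskip
\item\label{sections} For $a, b \in \Z$, the space $\Hom(\Ocal(a), \Ocal(b)) = H^0(X, \Ocal(b-a))$ is nonzero if and only if $a \leq b$.
\smallskip
\item\label{base change} For every $h \geq 1$, there is a canonical isomorphism $X_h \simeq X \times_{\Spec E} \Spec E_h$.
\end{enumerate}
\end{prop}

We denote by $\rho_h : X_h \to X$ the projection given by \ref{base change}. Since $E$ is arbitrary, every statement about $X$ also applies to $X_h$.

\subsection{Slopes of vector bundles}$ $

The \emph{degree} of a vector bundle is the class of its determinant in $\Pic(X) \simeq \Z$, and the \emph{slope} of a nonzero vector bundle is its degree divided by its rank.

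\begin{defn}
For $\lambda = d/r$ with $d, r$ coprime and $r > 0$, we put $\Ocal(\lambda) := \rho_{r*} \Ocal_{X_r}(d)$. This bundle has rank $r$ and degree $d$.
\end{defn}

\begin{theorem}[{\cite[Th\'eor\`eme 8.2.10]{FF}}]\label{classification}
The stable bundles on $X$ are, up to isomorphism, the $\Ocal(\lambda)$ with $\lambda \in \Q$. Every vector bundle on $X$ is isomorphic to $\Ocal(\lambda_1) \oplus \cdots \oplus \Ocal(\lambda_l)$ for a unique sequence of rational numbers $\lambda_1 \geq \cdots \geq \lambda_l$.
\end{theorem}

\begin{defn}\label{slope sequence}
Let $\Vcal \simeq \Ocal(\lambda_1) \oplus \cdots \oplus \Ocal(\lambda_l)$ be a vector bundle of rank $n$.
\begin{enumerate}[label=(\arabic*)]
\item The \emph{slopes} $\mu_1(\Vcal) \geq \cdots \geq \mu_n(\Vcal)$ of $\Vcal$ are the numbers $\lambda_j$, where $\lambda_j$ is listed $\rk(\Ocal(\lambda_j))$ times.
\smallskip
\item The \emph{HN polygon} $\HN(\Vcal)$ starts at the origin and has slope $\mu_i(\Vcal)$ over $[i-1,i]$ for $1 \leq i \leq n$.
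\smallskip
\item For $\mu \in \Q$, we put $\Vcal^{\geq \mu} := \bigoplus_{\lambda_j \geq \mu} \Ocal(\lambda_j)$.
\end{enumerate}
\end{defn}

\begin{prop}[{\cite[Proposition 5.6.23]{FF}}]\label{pullback}
If $\lambda \in \Q$ and $h \geq 1$ satisfy $h \lambda \in \Z$, then
\[ \rho_h^* \Ocal(\lambda) \simeq \Ocal_{X_h}(h\lambda)^{\oplus \rk(\Ocal(\lambda))}. \]
\end{prop}

\begin{remark}
This formula is elementary. Write $\lambda = d/r$ in lowest terms, so that $r$ divides $h$. As $\rho_r$ is a Galois cover, $\rho_r^* \rho_{r*} \Ocal_{X_r}(d)$ is the sum of the $r$ conjugates of $\Ocal_{X_r}(d)$, each of which is a line bundle of degree $d$. Pulling back further to $X_h$ multiplies degrees by $h/r$.
\end{remark}

\section{Classification of subbundles}

\subsection{The main theorem and the case of integer slopes}$ $

In the notation of Definition \ref{slope sequence}, Theorem \ref{main intro} reads as follows.

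\begin{theorem}\label{main}
Let $\Ecal$ and $\Fcal$ be vector bundles on $X$, of ranks $m$ and $n$ respectively. Each of the following conditions is equivalent to the existence of an injective map $\Ecal \to \Fcal$:
\begin{enumerate}[label=(\roman*)]
\item\label{ranks} $\rk(\Ecal^{\geq \mu}) \leq \rk(\Fcal^{\geq \mu})$ for all $\mu \in \Q$.
\smallskip
\item\label{slopes} $m \leq n$, and $\mu_i(\Ecal) \leq \mu_i(\Fcal)$ for $1 \leq i \leq m$.
\end{enumerate}
\end{theorem}

Hong calls the condition \ref{slopes} \emph{slopewise dominance}. Its equivalence with \ref{ranks} is noted in \cite{HongQuot}; we include the argument for completeness.

\begin{lemma}\label{equivalence}
The conditions \ref{ranks} and \ref{slopes} in Theorem \ref{main} are equivalent.
\end{lemma}

\begin{proof}
For any vector bundle $\Vcal$, the rank of $\Vcal^{\geq \mu}$ is the number of indices $i$ with $\mu_i(\Vcal) \geq \mu$. Hence for each integer $i \geq 1$ we have
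\[ \rk(\Vcal^{\geq \mu}) \geq i \quad \Longleftrightarrow \quad \rk(\Vcal) \geq i \ \text{ and } \ \mu_i(\Vcal) \geq \mu. \]
Assume \ref{ranks}, let $1 \leq i \leq m$, and take $\mu = \mu_i(\Ecal)$. Then $\rk(\Fcal^{\geq \mu}) \geq \rk(\Ecal^{\geq \mu}) \geq i$, so $n \geq i$ and $\mu_i(\Fcal) \geq \mu_i(\Ecal)$. Conversely, assume \ref{slopes}, let $\mu \in \Q$, and take $i = \rk(\Ecal^{\geq \mu})$, which we may suppose to be positive. Then $\mu_i(\Fcal) \geq \mu_i(\Ecal) \geq \mu$, so $\rk(\Fcal^{\geq \mu}) \geq i$.
\end{proof}

\begin{lemma}\label{split}
Let $a_1 \geq \cdots \geq a_m$ and $b_1 \geq \cdots \geq b_n$ be integers. An injective map
\[ \bigoplus_{i=1}^m \Ocal(a_i) \longrightarrow \bigoplus_{j=1}^n \Ocal(b_j) \]
exists if and only if $m \leq n$ and $a_i \leq b_i$ for $1 \leq i \leq m$.
\end{lemma}

\begin{proof}
If the inequalities hold, Proposition \ref{curve}\ref{sections} provides a nonzero map $\Ocal(a_i) \to \Ocal(b_i)$ for each $i \leq m$. A nonzero map of line bundles on an integral scheme is injective, so the direct sum of these maps is injective.

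Conversely, suppose that an injective map is given. Comparing ranks, we find $m \leq n$. If $a_k > b_k$ for some $k \leq m$, then $a_i > b_j$ whenever $i \leq k \leq j$. By Proposition \ref{curve}\ref{sections}, the map then sends $\bigoplus_{i \leq k} \Ocal(a_i)$ into $\bigoplus_{j < k} \Ocal(b_j)$. This contradicts injectivity, as these bundles have ranks $k$ and $k-1$.
\end{proof}

\subsection{Reduction to a descent statement}$ $

The following proposition, proved in \S\ref{specialization}, lets us pass from integer slopes to arbitrary slopes.

\begin{prop}\label{descent}
Let $\Ecal$ and $\Fcal$ be vector bundles on $X$, and let $h \geq 1$. There is an injective map $\Ecal \to \Fcal$ on $X$ if and only if there is an injective map $\rho_h^* \Ecal \to \rho_h^* \Fcal$ on $X_h$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{descent}]
Let $h$ be a common denominator of the slopes of $\Ecal$ and $\Fcal$. Theorem \ref{classification} and Proposition \ref{pullback} yield
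\[ \rho_h^* \Ecal \simeq \bigoplus_{i=1}^m \Ocal_{X_h}\big(h \mu_i(\Ecal)\big) \qquad \text{and} \qquad \rho_h^* \Fcal \simeq \bigoplus_{j=1}^n \Ocal_{X_h}\big(h \mu_j(\Fcal)\big). \]
By Lemma \ref{split} for the curve $X_h$, the condition \ref{slopes} holds exactly when $\rho_h^* \Ecal$ embeds into $\rho_h^* \Fcal$. By Proposition \ref{descent}, this happens exactly when $\Ecal$ embeds into $\Fcal$. Finally, \ref{ranks} is equivalent to \ref{slopes} by Lemma \ref{equivalence}.
\end{proof}

\subsection{Descent of injective maps}\label{specialization}$ $

\begin{proof}[Proof of Proposition \ref{descent}]
Write $\rho = \rho_h$, $m = \rk(\Ecal)$ and $n = \rk(\Fcal)$. We may assume $m > 0$. Since $\rho$ is flat, the pullback of an injective map is injective. For the converse, let $g : \rho^* \Ecal \to \rho^* \Fcal$ be an injective map.

Choose a basis $e_1, \dots, e_h$ of $E_h$ over $E$, and put $\Hcal := \Ecal^\vee \otimes \Fcal$. By Proposition \ref{curve}\ref{base change} we have $\rho_* \rho^* \Hcal = \Hcal \otimes_E E_h = \bigoplus_j \Hcal \, e_j$. Taking global sections gives
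\[ \Hom(\rho^* \Ecal, \rho^* \Fcal) = \Hom(\Ecal, \Fcal) \otimes_E E_h. \]
Hence there are maps $f_1, \dots, f_h : \Ecal \to \Fcal$ with $g = \sum_j e_j \, \rho^* f_j$.

Let $U = \Spec A$ be a nonempty affine open subset of $X$ over which $\Ecal$ and $\Fcal$ are free. After a choice of bases, each $f_j$ is given over $U$ by an $n \times m$ matrix $M_j$ with entries in $A$. Over $\rho^{-1}(U) = \Spec A'$, where $A' := A \otimes_E E_h$, the map $g$ is given by the matrix $\sum_j e_j M_j$. The rings $A$ and $A'$ are domains, because $X$ and $X_h$ are integral. As $g$ is injective, its matrix has rank $m$ over the fraction field of $A'$, and so has a nonzero $m \times m$ minor. Let
\[ P \in A[T_1, \dots, T_h] \]
be the minor of $\sum_j T_j M_j$ formed from the same rows. Then $P(e_1, \dots, e_h) \neq 0$ in $A'$, and in particular $P \neq 0$.

A nonzero polynomial in one variable over a domain has finitely many roots. By induction on the number of variables, $P$ therefore cannot vanish at every tuple drawn from the infinite subset $E$ of $A$. Choose $t_1, \dots, t_h \in E$ with $P(t_1, \dots, t_h) \neq 0$. Since the $t_j$ are constants, the map
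\[ f := t_1 f_1 + \cdots + t_h f_h : \Ecal \longrightarrow \Fcal \]
is defined on all of $X$. Its matrix over $U$ has the nonzero $m \times m$ minor $P(t_1, \dots, t_h)$, so $f$ is injective at the generic point. The kernel of $f$ is thus a torsion subsheaf of the vector bundle $\Ecal$, and hence is zero.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}
The map $g$ itself need not descend, and the cokernel of $\rho^* f$ may differ from that of $g$. This is harmless, since Theorem \ref{main} places no condition on the cokernel, and injectivity can be checked at the generic point alone.
\end{remark}

\end{document}
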